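\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\dsf}{\mathsf d}
\newcommand{\E}{\mathsf E}
\newcommand{\hH}{\hat H}
\newcommand{\tW}{\tilde W}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Perfectly Secure Steganography:\\ A Short Proof of the Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
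A steganographic code is perfectly secure when its output has exactly the law of
the covertext. Wang and Moulin found the capacity of such codes for memoryless
covertexts, under an almost-sure distortion constraint and against an unknown
memoryless attack. We give a short, self-contained proof of their theorem in its
full generality. The key gives a random label to every pair made of a message and
an auxiliary sequence. The encoder selects the smallest admissible label, and the
decoder selects the smallest label after weighting by empirical conditional
entropy. Security follows from symmetry, and reliability from one union bound and
the law of large numbers. Binning, encoding failures, error exponents and
derandomization play no part. The converse rests on a telescoping identity and on
a separation argument, which supplies a minimax step missing from the original
proof. Two short supplements recover the random-coding exponent and the key length
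of the original scheme.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In steganography, a sender hides a message by slightly altering an object that she
did not choose, the \emph{covertext}. The altered object, or \emph{stegotext},
passes through the hands of a warden, who may test it for signs of tampering and
may add noise before forwarding it. The model goes back to Simmons' story of two
prisoners \cite{Simmons}. Following Cachin \cite{Cachin}, a code is called
\emph{perfectly secure} if stegotext and covertext have the same distribution, so
that the warden's tests are useless.

Wang and Moulin \cite[Theorem~1]{WM} determined the largest rate of reliable,
perfectly secure communication. Their formula is a max-min version of the
Gel'fand--Pinsker formula \cite{GP}, of the kind used for information hiding by
Moulin and O'Sullivan \cite{MO}. Their direct proof has several stages. It builds
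a stack of binning arrays, one for each covertext type, and tunes the depth of each
array. It bounds the probabilities of encoding failure and of error under a
penalized mutual information decoder, and passes to a limiting error exponent;
these steps are imported from \cite{MW}. It then fixes a deterministic code and
randomizes it again by a secret permutation to obtain security. Capacity is read
off from the rates at which the exponent is positive.

For a known channel and no security requirement, Li and Anantharam \cite{LA}
removed binning from the Gel'fand--Pinsker theorem. In their Poisson matching
method, encoder and decoder minimize differently weighted versions of the same
random labels. The closest later work is that of Liu and Li \cite{LL}, who apply
this method to information hiding, using a decoder matched to one attack and a
finite cover of the attack class. Their model allows excess distortion with small
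probability and does not constrain the law of the stegotext. Guo \emph{et al.}
\cite{Guo} use soft covering to obtain security that is approximate in total
variation, in a model without attacks. These results do not give the theorem of
\cite{WM}, which requires the exact covertext law and an almost-sure distortion
bound at the same time.

The purpose of this paper is to prove that theorem from textbook facts. We borrow
the idea of competing labels from \cite{LA} and apply it inside a conditional type
class. The encoder then never fails, and it outputs an exchangeable rearrangement
of the covertext with a prescribed distortion, so both constraints hold exactly.
The decoder weights labels by empirical conditional entropy, as in classical
universal decoding \cite{CK}, so one calculation covers all attacks. That
calculation needs only the mean of a minimum of uniform random variables. The joint
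types that the encoder requires are obtained by the usual decomposition of a
circulation into cycles (see \cite{AMO}, and \cite{HHM} for distributions with
equal marginals).

For the converse we first find a single attack that is good against every code, by
the standard separation proof of a minimax theorem of Fan's type \cite{Fan}. We
then apply the argument of \cite{GP}, in telescoping form \cite{Kramer}. No result
of \cite{WM,MW,GP,LA,LL} is assumed anywhere.

Sections~\ref{sec:notation} and~\ref{sec:problem} fix the notation and the model.
Section~\ref{sec:code} describes the code, Section~\ref{sec:main} states the
capacity theorem and the error exponent, and Section~\ref{sec:key} deals with the
key. The theorem is proved in Appendices~\ref{app:code}--\ref{app:direct}. The last
two appendices prove the supplements and are not needed for it.

\section{Notation}
\label{sec:notation}
Sequences of length $N$ are set in boldface, and $Y_i^j=(Y_i,\dots,Y_j)$.
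Logarithms are binary, $|a|^+=\max(a,0)$, and $\|\cdot\|$ is the $\ell_1$ norm.
Covertext, stegotext and attacked text share a finite alphabet $\calS$ of size $q$.
The auxiliary alphabet is $\calU=\{1,\dots,L\}$.

A \emph{type} is a probability mass function (PMF) whose values are multiples of
$1/N$. We write $t_\bs$ for the type (empirical PMF) of $\bs$, and $\hH(\bu|\bs)$
for the conditional entropy under the joint type of $(\bu,\bs)$. Put
$\kappa=(N+1)^{qL}$. For each $\bs\in\calS^N$, the set $\calU^N$ splits into at
most $\kappa$ conditional type classes $T_{\bu|\bs}$, and \cite[Ch.~2]{CK}
\begin{equation}
\kappa^{-1}2^{N\hH(\bu|\bs)}\le |T_{\bu|\bs}|\le 2^{N\hH(\bu|\bs)}.
\label{eq:size}
\end{equation}
Summing class by class, we get for every $\by\in\calS^N$
\begin{equation}
\sum_{\bu\in\calU^N}2^{-N\hH(\bu|\by)}\le\kappa .
\label{eq:kraft}
\end{equation}

\section{Problem Statement}
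\label{sec:problem}
The model is that of \cite{WM}. The covertext $\bS$ has law $p^N$, where $p$ is a
PMF on $\calS$. The message $M$ is uniform on a finite set $\calM$ and independent
of $\bS$. We are given a function $\dsf:\calS^2\to[0,\infty)$ with $\dsf(s,s)=0$
for all $s$, and two distortion levels $D_1,D_2\ge0$.

\subsection{Steganographic Codes}
\begin{definition}
A \emph{perfectly secure code} is a random pair $K=(F_N,\Phi_N)$ of maps
$F_N:\calS^N\times\calM\to\calS^N$ and $\Phi_N:\calS^N\to\calM$, independent of
$(\bS,M)$, such that $\bX=F_N(\bS,M)$ satisfies
\begin{equation}
\bX\sim p^N \qquad\text{and}\qquad
\frac1N\sum_{i=1}^N\dsf(S_i,X_i)\le D_1\ \text{ almost surely.}
\label{eq:code}
\end{equation}
\end{definition}

The randomness of $K$ represents the secret key. Note that $K$ has finitely many
possible values. The single-letter counterpart of \eqref{eq:code} is the following.

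\begin{definition}
For a PMF $t$ on $\calS$, let $\calQ_L(t)$ be the set of PMFs $P$ of a triple
$(S,U,X)\in\calS\times\calU\times\calS$ with $P_S=P_X=t$ and
$\E_P\,\dsf(S,X)\le D_1$.
\end{definition}

This set is compact, and it is nonempty because we may take $X=S$ and $U=1$.

\subsection{Attack Channels}
The warden selects a channel $W$ from the nonempty compact convex set
\[
\calA=\Big\{W:\ \sum_{x,y}p(x)W(y|x)\,\dsf(x,y)\le D_2\Big\}
\]
and applies it independently to each letter of $\bX$, producing $\bY$. The code may
not depend on $W$.

\subsection{Capacity and Reliability Function}
Let $P_e(W)=\Pr[\Phi_N(\bY)\ne M]$, the key being included in the average.

\begin{definition}
A rate $R\ge0$ is \emph{achievable} if there are perfectly secure codes with
$|\calM|\ge2^{NR}$ and $\sup_{W\in\calA}P_e(W)\to0$ as $N\to\infty$. The supremum
of these rates is the \emph{capacity} $C^{Steg}(D_1,D_2)$. The \emph{reliability
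function} is
$E^{Steg}(R)=\liminf_N\big[-\frac1N\log\inf\sup_{W\in\calA}P_e(W)\big]$, with the
infimum taken over perfectly secure codes having $|\calM|\ge2^{NR}$.
\end{definition}

\section{From Joint Types to Perfectly Secure Codes}
\label{sec:code}
Fix $N$, $L$ and $R\ge0$, and let $|\calM|=\lceil2^{NR}\rceil$. Suppose that every
type $t$ on $\calS$ has been assigned a joint type $P_t\in\calQ_L(t)$. For $\bs$ of
type $t$, let $B(\bs)$ be the set of those $\bu$ for which the type of $(\bs,\bu)$
is the $(S,U)$-marginal of $P_t$. It is a nonempty conditional type class.

\emph{Key.} The key consists of independent labels $Z(m,\bu)$, uniform on $[0,1]$,
one for each $(m,\bu)\in\calM\times\calU^N$.

\emph{Encoder.} Given $\bs$ and $m$, take the $\bu\in B(\bs)$ with the smallest
label $Z(m,\bu)$. Send a sequence $\bx$ drawn uniformly among those for which
$(\bs,\bu,\bx)$ has type $P_{t_\bs}$. (Formally, these draws are made in advance,
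independently of the labels, and appended to the key.)

\emph{Decoder.} Given $\by$, output the first component of the pair
$(m',\bu')\in\calM\times\calU^N$ that minimizes
\[
Z(m',\bu')\,2^{N\hH(\bu'|\by)} .
\]
Ties have probability zero and may be broken in any way.

\begin{proposition}
\label{prop:code}
This code is perfectly secure, and for every channel $W$
\begin{equation}
P_e(W)\le\E\min\Big\{1,\ \kappa^2\,2^{-N[\hH(\bU|\bS)-\hH(\bU|\bY)-R]}\Big\},
\label{eq:bound}
\end{equation}
where $\bU$ is the sequence selected by the encoder.
\end{proposition}

Appendix~\ref{app:code} contains the proof.

\section{Steganographic Capacity and Error Exponent}
\label{sec:main}
When $(S,U,X,Y)$ has PMF $P(s,u,x)W(y|x)$, abbreviated $PW$, put
\[
J(P,W)=I(U;Y)-I(U;S)=H(U|S)-H(U|Y).
\]
This function is continuous. It is convex in $W$, since $I(U;Y)$ is convex in the
channel from $U$ to $Y$ and that channel is linear in $W$. Define
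\[
C_L=\max_{P\in\calQ_L(p)}\ \min_{W\in\calA}J(P,W).
\]
The numbers $C_L$ lie in $[0,\log q]$ and are nondecreasing, because letters of
$\calU$ may be left unused. They therefore converge to their supremum, which we
call $C$.

\begin{theorem}[Wang and Moulin]
\label{thm:main}
For all $p$, $\dsf$, $D_1$ and $D_2$ as in Section~\ref{sec:problem},
\[
C^{Steg}(D_1,D_2)=C=\lim_{L\to\infty}\ \max_{P\in\calQ_L(p)}\ \min_{W\in\calA}
\ [I(U;Y)-I(U;S)].
\]
\end{theorem}

Appendix~\ref{app:converse} gives the converse. The direct part, in
Appendix~\ref{app:direct}, applies the law of large numbers to \eqref{eq:bound}.

\emph{Remark 1}: The auxiliary variable in the Gel'fand--Pinsker converse contains
past channel outputs, so its law changes with $W$. The converse in \cite{WM} treats
this law as fixed while minimizing over $W$. As written, it therefore bounds the
rate by a min-max rather than by the max-min $C$. The distinction matters: for
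general compound channels with state, capacity can exceed the max-min expression
\cite{NEC}. Lemma~\ref{lem:attack} in Appendix~\ref{app:converse} closes this gap,
using the convexity of $\calA$.

\emph{Remark 2}: Our converse uses one attack, chosen before the code, and it uses
\eqref{eq:code} only through the time-averaged marginal of $\bX$ and the expected
distortion. Our code gives $\bX\sim p^N$ conditionally on each message. Capacity is
thus the same for every model between these two.

\medskip
The proof of Theorem~\ref{thm:main} does not pass through error exponents, but
\eqref{eq:bound} also yields the exponent of \cite[Proposition~2]{WM}. For any PMF
$P$ on $\calS\times\calU\times\calS$, let
\begin{equation}
G(P)=\min_{\tW}\ \min_{W\in\calA}
\Big[D(P\tW\|PW)+|J(P,\tW)-R|^+\Big].
\label{eq:G}
\end{equation}
Here $\tW$ ranges over all conditional PMFs $\tW(y|s,u,x)$, and $J(P,\tW)$ is
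computed under $P\tW$. The class $\calA$ is still defined by the true stegotext
marginal $p$. Set
\[
E_{r,L}(R)=\inf_t\ \max_{P\in\calQ_L(t)}\,[D(t\|p)+G(P)],\qquad
E_r(R)=\lim_{L\to\infty}E_{r,L}(R),
\]
where $t$ ranges over all PMFs on $\calS$. The sequence $E_{r,L}(R)$ is again
nondecreasing in $L$.

\begin{proposition}
\label{prop:exponent}
We have $E^{Steg}(R)\ge E_r(R)$, and $E_r(R)>0$ exactly when $R<C$.
\end{proposition}

The proof is in Appendix~\ref{app:exponent}.

\section{Secret Key}
\label{sec:key}
Theorem~\ref{thm:main} places no limit on the key, and our code uses exponentially
many labels. The codes of \cite{WM} use only a secret permutation. If a key of that
size is wanted, their device of random modulation can be applied afterwards.

\begin{proposition}
\label{prop:key}
Any code from Section~\ref{sec:code} can be replaced by a perfectly secure code
with the same messages whose key is a uniform permutation of $\{1,\dots,N\}$. For
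every $W$, this multiplies $P_e(W)$ by at most $(N+1)^{q^2}$.
\end{proposition}

See Appendix~\ref{app:key} for the proof. A polynomial factor does not change the
exponent in Proposition~\ref{prop:exponent}, so a key of $\log N!$ bits suffices at
all rates below $C$.

\section{Conclusion}
The capacity theorem for perfectly secure steganography needs no binning.
\begin{itemize}
\item Selecting the smallest label in a type class gives an exactly uniform sample.
This accounts for both security and distortion.
\item That label has mean about $2^{-NH(U|S)}$, and in effect it competes with about
$2^{N[R+H(U|Y)]}$ others. This accounts for the rate.
\item Convexity of the attack class reduces the converse to a single channel.
\end{itemize}
As in \cite{WM}, encoding and decoding are by exhaustive search.

\appendices

\section{Proof of Proposition~\ref{prop:code}}
\label{app:code}
\subsection{Distortion and Perfect Security}
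The triple $(\bS,\bU,\bX)$ always has type $P_{t_\bS}\in\calQ_L(t_\bS)$. Hence the
distortion is at most $D_1$, and $t_\bX=t_\bS$.

Given $M=m$ and $\bS=\bs$, the sequence $\bU$ is uniform on $B(\bs)$ by symmetry of
the labels, and $\bX$ is then uniform on a set defined by a joint type. So, given
$M=m$, the law of $(\bS,\bU,\bX)$ is unchanged when the $N$ positions are permuted.
A permutation-invariant law on $\calS^N$ is determined by the law of its type. As
$t_\bX=t_\bS$, we conclude that $\bX\sim p^N$.

\subsection{Error Probability}
Condition on $(M,\bS,\bU,\bY)=(m,\bs,\bu,\by)$. Since $\bY$ is produced from
$(\bs,\bu)$ by randomness independent of the labels, the only condition imposed on
the labels is that $\bu$ minimizes $Z(m,\cdot)$ over $B(\bs)$. Thus $Z(m,\bu)$ is
distributed as the minimum of $|B(\bs)|$ independent uniform variables, and has
mean $1/(|B(\bs)|+1)$. The labels of the other messages remain uniform and
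independent of it.

An error requires that, for some $m'\ne m$ and some $\bu'$,
\[
Z(m',\bu')\le Z(m,\bu)\,2^{N[\hH(\bu|\by)-\hH(\bu'|\by)]}.
\]
For each pair $(m',\bu')$, this has probability at most the mean of the right side.
By the union bound, the conditional error probability is at most
\[
(|\calM|-1)\,\frac{2^{N\hH(\bu|\by)}}{|B(\bs)|+1}\sum_{\bu'}2^{-N\hH(\bu'|\by)}
\ \le\ \kappa^2\,2^{-N[\hH(\bu|\bs)-\hH(\bu|\by)-R]},
\]
where we used $|\calM|-1\le2^{NR}$, \eqref{eq:size} for $B(\bs)=T_{\bu|\bs}$, and
\eqref{eq:kraft}. It is also at most $1$. Averaging gives \eqref{eq:bound}.
\hfill$\blacksquare$

\section{Converse Proof of Theorem~\ref{thm:main}}
\label{app:converse}
\begin{lemma}
\label{lem:attack}
There is $W^*\in\calA$ such that $J(P,W^*)\le C$ for all $L$ and all
$P\in\calQ_L(p)$.
\end{lemma}

\begin{IEEEproof}
Otherwise the relatively open sets $\{W\in\calA:J(P,W)>C\}$ cover the compact set
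$\calA$. So do finitely many of them, say those of $P_1,\dots,P_k$. Then the point
$(C,\dots,C)$ lies outside
\[
\calK=\{z\in\mathbb R^k:\ \text{for some }W\in\calA,\
z_j\ge J(P_j,W)\text{ for all }j\}.
\]
This set is closed and convex, because $\calA$ is compact and convex and each
$J(P_j,\cdot)$ is continuous and convex. A separating hyperplane gives $\alpha\ne0$
with $\inf_{z\in\calK}\sum_j\alpha_jz_j>C\sum_j\alpha_j$. Increasing a coordinate
never leaves $\calK$, so $\alpha\ge0$, and we may take $\alpha$ to be a PMF.

Draw $T\sim\alpha$, then $(S,U',X)\sim P_T$, and put $U=(T,U')$. The law $P$ of
$(S,U,X)$ lies in $\calQ_L(p)$ for some $L$. Under every $P_j$ both $S$ and $X$
have law $p$, so $I(T;S)=I(T;Y)=0$ for every $W$. By the chain rule,
$J(P,W)=\sum_j\alpha_jJ(P_j,W)$. Hence $\min_{W\in\calA}J(P,W)>C$, contradicting
$C_L\le C$.
\end{IEEEproof}

Run any perfectly secure code against $W^*$. Put
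\[
V=(M,K),\qquad U_i=(V,Y_1^{i-1},S_{i+1}^N),\qquad h_i=H(Y_1^i,S_{i+1}^N\,|\,V).
\]
Let $T$ be uniform on $\{1,\dots,N\}$ and independent of everything else, and set
$(S,X,Y)=(S_T,X_T,Y_T)$ and $U=(T,U_T)$. By \eqref{eq:code}, the law $P$ of
$(S,U,X)$ lies in $\calQ_L(p)$ for some finite $L$. The attack is memoryless, so
$(S,U,X,Y)$ has law $PW^*$.

The chain rule gives $h_i-h_{i-1}=H(Y_i|U_i)-H(S_i|U_i)$. Moreover $h_N=H(\bY|V)$,
and $h_0=NH(S)$ because $\bS$ is independent of $V$. Summing over $i$,
\[
H(\bY|V)=N[H(S)+H(Y|U)-H(S|U)].
\]
Since $H(\bY)\le NH(Y)$, it follows that $I(V;\bY)\le NJ(P,W^*)\le NC$. By Fano's
inequality,
\[
(1-P_e(W^*))\log|\calM|-1\le I(M;\bY|K)\le I(V;\bY)\le NC .
\]
Dividing by $N$ and letting $N\to\infty$ shows that every achievable rate is at
most $C$. \hfill$\blacksquare$

\section{Direct Proof of Theorem~\ref{thm:main}}
\label{app:direct}
\begin{lemma}
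\label{lem:round}
Let $r$ be a PMF and $t$ a type on $\calS$, and let $\lambda\in[0,1]$ satisfy
$\lambda r\le t$. For every $P\in\calQ_L(r)$ there is a joint type
$P_t\in\calQ_L(t)$ with $\|P_t-P\|\le2(1-\lambda)+2q^3L/N$.
\end{lemma}

\begin{IEEEproof}
View each triple $(s,u,x)$ as an edge from $s$ to $x$ of weight $P(s,u,x)$. Since
$P_S=P_X$, inflow equals outflow at every vertex. We can therefore follow edges of
positive weight until a vertex repeats, which gives a cycle of length at most $q$
(possibly a loop). Subtracting its least weight from each of its edges preserves
the balance and removes an edge. Repeating, we obtain $P=\sum_cw_c\mathbf 1_c$,
where $w_c>0$, $c$ runs over at most $q^2L$ cycles, and $\mathbf 1_c$ is the
indicator of the edges of $c$. Let
\[
Q=\sum_c\frac{\lfloor N\lambda w_c\rfloor}{N}\,\mathbf 1_c .
\]
Then $Q\le\lambda P$ and $Q_S=Q_X\le t$, and $Q$ has total mass
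$\mu\ge\lambda-q^3L/N$. Form $P_t$ by adding weight $t(s)-Q_S(s)$ to each loop
$(s,1,s)$. This is a joint type whose $S$- and $X$-marginals are $t$. Loops cost
nothing, so its distortion is at most that of $P$. Finally, both $P$ and $P_t$
dominate $Q$, so $\|P_t-P\|\le2(1-\mu)$.
\end{IEEEproof}

Rate $0$ is achieved by sending $\bX=\bS$. Let $0<R<C$. Choose $L$,
$P\in\calQ_L(p)$ and $\epsilon>0$ with $J(P,W)\ge R+2\epsilon$ for all $W\in\calA$.
For each type $t$, take $P_t$ from Lemma~\ref{lem:round} with $r=p$ and
\begin{equation}
\lambda=\lambda(t)=\min_{s:\,p(s)>0}t(s)/p(s),
\label{eq:lambda}
\end{equation}
and use the code of Section~\ref{sec:code}.

By the law of large numbers, $\lambda(t_\bS)\to1$ and hence $P_{t_\bS}\to P$ in
probability. Given $(\bS,\bU,\bX)$, each entry of the type of $(\bS,\bU,\bX,\bY)$
has mean $P_{t_\bS}(s,u,x)W(y|x)$ and variance at most $1/N$. By Chebyshev's
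inequality, the distance from this type to $PW$ tends to $0$ in probability,
uniformly in $W$. Conditional entropy is a uniformly continuous function of the
joint PMF, so
\[
\delta_N=\sup_{W\in\calA}\Pr\big[\hH(\bU|\bS)-\hH(\bU|\bY)<R+\epsilon\big]\to0 .
\]
By Proposition~\ref{prop:code}, the code is perfectly secure and
$\sup_{W\in\calA}P_e(W)\le\delta_N+\kappa^22^{-N\epsilon}\to0$. Thus $R$ is
achievable, and Theorem~\ref{thm:main} is proved. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:exponent}}
\label{app:exponent}
Fix $L$. We first check that $G$ is continuous. The bracket in \eqref{eq:G} is
jointly lower semicontinuous, and it is finite when $\tW=W$. By compactness, the
minimum is attained and $G$ is finite and lower semicontinuous. At a given $P$,
choose a minimizing pair with $\tW(\cdot|s,u,x)=W(\cdot|x)$ wherever $P(s,u,x)=0$.
All the divergences $D(\tW(\cdot|s,u,x)\|W(\cdot|x))$ are then finite. With this
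pair held fixed, the bracket is a continuous upper bound on $G$ that is exact at
$P$. So $G$ is also upper semicontinuous, and hence uniformly continuous on the
simplex.

For each type $t$, obtain $P_t$ by applying Lemma~\ref{lem:round}, with $r=t$ and
$\lambda=1$, to a maximizer of $G$ over $\calQ_L(t)$. Then
$D(t\|p)+G(P_t)\ge E_{r,L}(R)-o(1)$ uniformly in $t$. The quadruple
$(\bS,\bU,\bX,\bY)$ has at most $(N+1)^{q^3L}$ possible types. Each has the form
$P_t\tW$ and has probability at most $2^{-N[D(t\|p)+D(P_t\tW\|P_tW)]}$
\cite[Ch.~2]{CK}. On that type, the minimum in \eqref{eq:bound} is at most
$\kappa^22^{-N|J(P_t,\tW)-R|^+}$. Therefore
\[
\sup_{W\in\calA}P_e(W)\le(N+1)^{q^3L}\kappa^2\max_t2^{-N[D(t\|p)+G(P_t)]}
\le2^{-N[E_{r,L}(R)-o(1)]}.
\]
As $L$ was arbitrary, $E^{Steg}(R)\ge E_r(R)$.

Next, $G(P)=0$ exactly when $\min_{W\in\calA}J(P,W)\le R$. If $R\ge C$, the choice
$t=p$ gives $E_{r,L}(R)=0$ for all $L$. If $R<C$, take $L$ and $P\in\calQ_L(p)$
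with $G(P)>0$. For any PMF $t$, with $\lambda(t)$ as in \eqref{eq:lambda}, start
from $\lambda(t)P$ and add weight $t(s)-\lambda(t)p(s)$ to each loop $(s,1,s)$. The
result lies in $\calQ_L(t)$ and tends to $P$ as $t\to p$. So
$\max_{\calQ_L(t)}G\ge G(P)/2$ for $t$ in a neighborhood of $p$. Outside that
neighborhood, $D(t\|p)$ is bounded away from zero. Hence $E_{r,L}(R)>0$.
\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:key}}
\label{app:key}
The probability $W^N(\by|\bx)$ depends on $(\bx,\by)$ only through their joint type
$\tau$; call it $w_\tau(W)$. There are at most $n=(N+1)^{q^2}$ such types. Given
$K=k$, the error probability therefore has the form $\sum_\tau e_\tau(k)w_\tau(W)$,
with coefficients $e_\tau(k)\ge0$ that do not depend on $W$. The variable
$\sum_\tau e_\tau(K)/\E e_\tau(K)$, with $0/0=0$, has mean at most $n$. So some
value $k=(f,\phi)$ of positive probability has $e_\tau(k)\le n\,\E e_\tau(K)$ for
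all $\tau$. Its error probability is at most $nP_e(W)$ for every $W$.

Now let $\pi$ be a uniform permutation of the positions. Send
$\bX=\pi^{-1}f(\pi\bS,M)$ and decode by $\phi(\pi\bY)$. The source, the attack and
the distortion measure are invariant under permutations, so the error probability
and the distortion bound are those of $(f,\phi)$. Since $(\pi\bS,M)$ is independent
of $\pi$, the law of $\bX$ is permutation-invariant. Since $f$ preserves types,
$t_\bX=t_\bS$. As in Appendix~\ref{app:code}, $\bX\sim p^N$. \hfill$\blacksquare$

\end{document}
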